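# The constants in the large gap asymptotics of the Pearcey, hard edge Pearcey and tacnode determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known large gap expansions for the Pearcey, hard edge Pearcey and tacnode processes each contain an undetermined constant. We evaluate all three. The Pearcey constant is $2\zeta'(-1)+\frac{11}{36}\ln2-\frac16\ln3$. For the two Pearcey processes we prove expansions that are uniform up to the Tracy–Widom regime. For the tacnode process we express the gap probability through three Tracy–Widom distributions, with an exponentially small relative error.

## 1. Introduction and results

Let $F_2(x)=\det(I-K_{\rm Ai})_{L^2(x,\infty)}$. Deift, Its and Krasovsky [11] and Baik, Buckingham and DiFranco [1] proved that, as $M\to\infty$,
$$\ln F_2(-M)=-\frac{M^3}{12}-\frac18\ln M+c_{\rm Ai}+o(1),\qquad c_{\rm Ai}=\frac{\ln2}{24}+\zeta'(-1).\tag{1}$$
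We find the analogue of $c_{\rm Ai}$ for three critical kernels.

### 1.1 The kernels and the known results

**Pearcey.** Let
$$p(x)=\frac1{2\pi}\int_{\mathbb R}e^{-t^4/4-\rho t^2/2+itx}dt,\qquad q(y)=\frac1{2\pi}\int e^{t^4/4+\rho t^2/2+ity}dt.$$
The second contour runs inwards along $\arg t=\frac\pi4,\frac{5\pi}4$ and outwards along $\arg t=\frac{3\pi}4,\frac{7\pi}4$. Let $D^{\rm Pe}(s,\rho)=\det(I-K^{\rm Pe})_{L^2(-s,s)}$, where
$$K^{\rm Pe}(x,y)=\frac{p(x)q''(y)-p'(x)q'(y)+p''(x)q(y)-\rho p(x)q(y)}{x-y}.$$
Brézin and Hikami [5] predicted the leading asymptotics. Dai, Xu and Zhang [8] proved
$$\ln D^{\rm Pe}=-\frac{9s^{8/3}}{2^{17/3}}+\frac{\rho s^2}4-\frac{\rho^2s^{4/3}}{2^{10/3}}-\frac29\ln s+\frac{\rho^4}{216}+C^{\rm Pe}+O(s^{-2/3}),\tag{2}$$
and left the evaluation of $C^{\rm Pe}$ as an open problem.

**Hard edge Pearcey.** For $\alpha>-1$, the kernel of Kuijlaars, Martínez-Finkelshtein and Wielonsky [17] is
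$$\mathcal K_\alpha(x,y;\rho)=\frac1{(2\pi i)^2}\int_{t\in\Gamma}\int_{u\in\Sigma}\Big(\frac tu\Big)^{\alpha}\frac{e^{xt+\rho/t+1/(2t^2)}}{e^{yu+\rho/u+1/(2u^2)}}\frac{dt\,du}{u-t}.\tag{3}$$
Here $\Gamma$ is a clockwise circle in the left half-plane, tangent to the imaginary axis at $0$. The loop $\Sigma$ runs counterclockwise around $\Gamma\cup[0,\infty)$, and arguments lie in $(0,2\pi)$. Let $D_\alpha(s,\rho)=\det(I-\mathcal K_\alpha)$ on $(0,s)$, defined by its Fredholm series. Yao and Zhang [20] gave its large $s$ expansion up to an undetermined constant.

**Tacnode.** Let $K^{\rm tac}$ be the kernel defined by the $4\times4$ tacnode Riemann–Hilbert (RH) problem [13, 15]. We normalize its parameters $r_1,r_2>0$ and $s_1,s_2,\tau\in\mathbb R$ as in [21]. An explicit formula is given in Lemma 9. For $D^{\rm tac}(s)=\det(I-K^{\rm tac})_{L^2(-s,s)}$, Yao and Zhang [21] proved
$$\ln D^{\rm tac}=-\frac{r_1^2+r_2^2}{12}s^3+\frac{r_1s_1+r_2s_2}2s^2-(s_1^2+s_2^2)s-\frac14\ln s+C^{\rm tac}+O(s^{-1}),\tag{4}$$
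where $C^{\rm tac}$ is an undetermined function of the five parameters.

Constant terms are known for the thinned determinants $\det(I-\gamma K)$ with $\gamma<1$ [7, 9, 10, 21, 22], but those expansions do not hold at $\gamma=1$. Convergence of the Pearcey and tacnode gap probabilities to Airy gap probabilities is known for fixed Airy variables [2, 16]. To our knowledge, none of the three constants has been evaluated.

### 1.2 New results

Put
$$v=(s/4)^{1/3},\qquad N=3v^2,\qquad \kappa=\frac{\rho}{3v},\qquad \varepsilon=\frac1{N(1-\kappa)^{3/2}},$$
and
$$\begin{aligned}\Phi_\alpha(N,\kappa)={}&-\frac{N^2}{12}(1-\kappa)^3(3+\kappa)+\frac{\alpha N}2(1-\kappa)^2-\frac18\ln(1-\kappa)\\&+\frac{4\alpha^2-1}8\ln\frac{1+\kappa}2-\frac1{12}\ln(2N)+c_{\rm Ai}.\end{aligned}$$

**Theorem 1.** Fix $\alpha>-1$ and $\kappa_0\in(-1,0]$. Uniformly for $\kappa_0\le\kappa<1$ and $\varepsilon$ sufficiently small,
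$$\ln D_\alpha(s,\rho)=\Phi_\alpha(N,\kappa)+O(\varepsilon).$$
In particular, as $s\to\infty$ with $\rho$ bounded,
$$\ln D_\alpha=-\frac{9s^{4/3}}{2^{14/3}}+\frac{\rho s}2+\frac{3\alpha-\rho^2}{2^{7/3}}s^{2/3}-\frac{\alpha\rho s^{1/3}}{2^{2/3}}-\frac{\ln s}{18}+\frac{\rho^4}{108}+\frac{\alpha\rho^2}6+C_\alpha+O(s^{-1/3}),$$
where
$$\boxed{C_\alpha=\zeta'(-1)+\Big(\frac7{36}-\frac{\alpha^2}2\Big)\ln2-\frac1{12}\ln3.}$$

The arXiv version of [20] states the coefficient of $\ln s$ as $-(12\alpha^2+1)/72$. This equals $-1/18$ only for $\alpha=\pm\frac12$, so Theorem 1 also corrects that coefficient. We use the RH formulation in [20], but not its asymptotic theorem. The value $-1/18$ is obtained below in two ways.

**Theorem 2.** The constant in (2) is
$$\boxed{C^{\rm Pe}=2\zeta'(-1)+\frac{11}{36}\ln2-\frac16\ln3=-0.302149\ldots}$$
More generally, put $N=3\cdot2^{-7/3}s^{4/3}$ and $\kappa=2^{2/3}\rho/(3s^{2/3})$. Then, with the uniformity of Theorem 1,
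$$\ln D^{\rm Pe}=-\frac{N^2}6(1-\kappa)^3(3+\kappa)-\frac14\ln(1-\kappa)-\frac16\ln(2N)+2c_{\rm Ai}+O(\varepsilon).$$

**Theorem 3.** Fix the tacnode parameters and put
$$x_j=r_j^{2/3}\Big(\frac{2s_j}{r_j}-s\Big),\qquad \sigma=\frac2{(r_1^{-2}+r_2^{-2})^{1/3}}\Big(\frac{s_1}{r_1}+\frac{s_2}{r_2}-\frac{2\tau^2}{r_1^2+r_2^2}\Big).$$
For every $0<c<\frac23(2-\sqrt2)\min(r_1,r_2)$, as $s\to\infty$,
$$D^{\rm tac}(s)=\frac{F_2(x_1)F_2(x_2)}{F_2(\sigma)}\big(1+O(e^{-cs^{3/2}})\big).$$
Consequently the constant in (4) is
$$\boxed{C^{\rm tac}=2\zeta'(-1)+\frac1{12}\ln\frac2{r_1r_2}+\frac23\Big(\frac{s_1^3}{r_1}+\frac{s_2^3}{r_2}\Big)-\ln F_2(\sigma).}$$

### 1.3 Method

Geudens and Zhang [15] pass from one critical kernel to another by a steepest descent analysis of the model RH problem itself. Their main tool is an explicit, parameter-dependent meromorphic $\lambda$-function on a genus zero Riemann surface.

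We apply this idea to an RH problem with a gap, and follow the whole transition from the hard edge Pearcey kernel to the Airy kernel. The error is integrable along the transition, so the constant in (1) can be carried back to bounded $\rho$. Finding a constant by integrating a uniform differential identity follows [6, 11].

Sections 2–5 prove Theorem 1, and Section 6 deduces Theorem 2. For the tacnode, the reduction to Airy kernels can be done by operator estimates; this is Section 7.

Throughout, $E_{jk}$ denotes a matrix unit. In Sections 2–5, implied constants may depend on $\alpha$ and $\kappa_0$.

## 2. The Riemann–Hilbert problem

Facts (A) and (B) are from [17] and [10]. They are collected in [20, Section 2].

**(A)** There is a matrix $\widehat\Psi=(\psi_1,\psi_2,\psi_3)$, analytic off $(-\infty,0]$, with $\det\widehat\Psi=x^{-\alpha}$. Each column has the form $e^{\rho^2/6}(P,P',P'')^T$. Here $P$ is a constant multiple of a contour integral of $t^{\alpha-3}e^{xt+\rho/t+1/(2t^2)}$, with the integrand vanishing rapidly at the ends, and
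$$xP'''+\alpha P''-\rho P'-P=0.\tag{5}$$
The columns $\psi_1,\psi_3$ are entire. With $\mathbf h^T=(2\pi i)^{-1}(0,1,0)\widehat\Psi^{-1}$,
$$\mathcal K_\alpha(x,y)=\frac{\mathbf h(y)^T\psi_1(x)}{x-y}.$$
In particular, $y^{-\alpha}\mathbf h(y)$ is entire.

**(B)** Suppose $D_\alpha\ne0$. Put $\mathbf F=(I-\mathcal K_\alpha)^{-1}\psi_1$ and
$$Y(x)=I-\int_0^s\frac{\mathbf F(t)\mathbf h(t)^T}{t-x}dt=I+\frac{Y_1}x+O(x^{-2}).$$
Let $\widehat X=Y\widehat\Psi$ for $\operatorname{Im}x>0$, and $\widehat X=Y\widehat\Psi(I-E_{12})$ for $\operatorname{Im}x<0$. Then $\widehat X$ has no jump on $(0,s)$. Its columns $\widehat X_1,\widehat X_3$ are entire, and
$$\begin{aligned}\widehat X_{2,+}&=\widehat X_{2,-}+\widehat X_1&&\text{on }(s,\infty),\\ \widehat X_{2,+}&=e^{-2\pi i\alpha}\widehat X_{2,-}+e^{-\pi i\alpha}\widehat X_3&&\text{on }(-\infty,0).\end{aligned}\tag{6}$$
Define $X=\widehat XL$, where
$$L=\begin{cases}I\mp E_{21},&0<\pm\arg(x-s)<\pi/4,\\ I\mp e^{\pm\pi i\alpha}E_{23},&3\pi/4<\pm\arg x<\pi,\\ I,&\text{elsewhere.}\end{cases}$$
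Besides the triangular jumps on the four slanted rays, $X$ has the jumps
$$E_{12}-E_{21}+E_{33}\ \text{ on }(s,\infty),\qquad E_{11}+e^{-\pi i\alpha}(E_{32}-E_{23})\ \text{ on }(-\infty,0).\tag{7}$$

Let $\xi_1=-(-x)^{1/3}$ and $\xi_3=x^{1/3}$, and let $\xi_2$ be the remaining cube root of $x$. Put $\theta(\xi)=\frac32\xi^2+\rho\xi$ and, for $\pm\operatorname{Im}x>0$,
$$m_1=\xi_1^{-1}(-\xi_1)^{-\alpha},\qquad m_2=\pm\xi_2^{-1}(-\xi_2)^{-\alpha},\qquad m_3=\xi_3^{-1-\alpha}.$$
As $x\to\infty$, column $j$ of $X$ equals
$$\frac i{\sqrt3}\,m_je^{\theta(\xi_j)}\,\Psi_0\Big(I+\frac{Z}x+O(x^{-2})\Big)(\xi_j^2,\xi_j,1)^T,\qquad Z=\Psi_1+\Psi_0^{-1}Y_1\Psi_0.\tag{8}$$
The matrices $\Psi_0,\Psi_1$ describe the problem without a gap. The matrix $\Psi_0$ is unit upper triangular, and $(\Psi_1)_{31}=\rho^3/27+\alpha\rho/3$. At $\rho=0$ one has $\Psi_0=I+\pi_6E_{13}$, with $\pi_6=(-3\alpha^2+9\alpha-5)/18$.

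We need three consequences.

**Two entries of $\Psi_1$.** At $\rho=0$, differentiate the expansion $P\sim{\rm const}\cdot\xi^{1-\alpha}e^{3\xi^2/2}(1+\pi_6\xi^{-2}+\cdots)$ twice in $x$. This gives $(\Psi_1)_{21}=\pi_6+\frac{1-\alpha}3$ and $(\Psi_1)_{32}=\pi_6+\frac{1-2\alpha}3$. Their sum is $(1-3\alpha^2)/9$.

**Differential identities.** We have $\partial_\rho P'=P$ and $\partial_\rho P''=P'$. Integration by parts gives $\partial_\rho P=xP''+(\alpha-1)P'-\rho P$. Together with (5), this yields
$$\partial_\rho\widehat\Psi=(xE_{13}+B_1)\widehat\Psi,\qquad x\partial_x\widehat\Psi=\big(x(E_{12}+E_{23})+B_2\big)\widehat\Psi,$$
where $B_1,B_2$ do not depend on $x$. Hence
$$\partial_\rho\mathcal K_\alpha=\mathbf h(y)^TE_{13}\psi_1(x),\qquad(1+x\partial_x+y\partial_y)\mathcal K_\alpha=\mathbf h(y)^T(E_{12}+E_{23})\psi_1(x).$$
The first identity gives $\partial_\rho\ln D_\alpha=-(Y_1)_{31}$. After rescaling $(0,s)$ to $(0,1)$, the second gives $s\partial_s\ln D_\alpha=-(Y_1)_{21}-(Y_1)_{32}$. Therefore
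$$\partial_\rho\ln D_\alpha=-Z_{31}+\frac{\rho^3}{27}+\frac{\alpha\rho}3,\qquad s\partial_s\ln D_\alpha\Big|_{\rho=0}=-Z_{21}-Z_{32}+\frac{1-3\alpha^2}9.\tag{9}$$

**Endpoint behaviour.** We have
$$\widehat X_2=O(\ln|x-s|)\quad(x\to s),\qquad \widehat X_2=O\big(|x|^{-\max(\alpha,0)}\ln^2|x|\big)\quad(x\to0).\tag{10}$$
The first bound follows from the formula for $Y$. For the second, note that (5) has exponents $0,1,2-\alpha$ at the origin. If $\alpha\ge0$, then $\psi_2=O(|x|^{-\alpha}\ln|x|)$ and $Y=O(\ln|x|)$. If $\alpha<0$, then $\psi_2=c_1\psi_1+c_3\psi_3+O(|x|^{-\alpha})$ and $Y=O(|x|^\alpha)$, while $Y\psi_1$ and $Y\psi_3$ are entire.

## 3. Steepest descent along the transition

In this section $D_\alpha\neq0$, $\kappa_0\le\kappa<1$ and $d=1-\kappa$. We assume that $\varepsilon=N^{-1}d^{-3/2}$ is small, which forces $N$ to be large. We use the variable $z=x/v^3-2$, so the gap becomes $(-2,2)$.

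### 3.1 The λ-functions

Consider the Riemann surface
$$z=w^3-3w.$$
The hyperbola $3(\operatorname{Re}w)^2-(\operatorname{Im}w)^2=3$ divides the $w$-plane into a left, a middle and a right region. Let $w_1(z),w_2(z),w_3(z)$ be the roots in these regions.

The root $w_1$ is analytic off $[2,\infty)$, the root $w_3$ is analytic off $(-\infty,-2]$, and $w_2$ is analytic off both cuts. We have $w_{1,\pm}=w_{2,\mp}$ on the right cut and $w_{3,\pm}=w_{2,\mp}$ on the left cut. Define
$$\lambda_j=\frac N2(w_j+\kappa)^2,\qquad\Lambda=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3).$$
Since the roots sum to zero,
$$\lambda_j-\lambda_k=\frac N2(w_j-w_k)(2\kappa-w_l),\qquad\{j,k,l\}=\{1,2,3\}.\tag{11}$$

**Lemma 4.** There is an absolute constant $c>0$ such that, for $|\kappa|<1$,
$$\begin{aligned}\operatorname{Re}(\lambda_1-\lambda_2)&\ge cN(1-\kappa)|z-2|^{1/2}&&\text{if }\arg(z-2)=\pm\pi/4,\\ \operatorname{Re}(\lambda_3-\lambda_2)&\ge cN(1+\kappa)|z+2|^{1/2}&&\text{if }\arg(z+2)=\pm3\pi/4.\end{aligned}$$

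*Proof.* By conjugation and the symmetry $(z,w,\kappa)\mapsto(-z,-w,-\kappa)$, it suffices to treat $\arg(z-2)=\pi/4$.

Write $z=2\cosh3u$, with $u=a+ib$, $a>0$ and $0<b<\pi/3$. Then $w_3=2\cosh u$ and $w_1-w_2=2\sqrt3\,i\sinh u$. By (11),
$$\operatorname{Re}(\lambda_1-\lambda_2)=2\sqrt3N\sin b\,(\cosh2a\cos b-\kappa\cosh a).$$
Since $z-2=4\sinh^2(3u/2)$, the ray is given by $\tan\frac{3b}2=\tan\frac\pi8\tanh\frac{3a}2$. Hence $c'\tanh a\le b\le\frac12\tanh a$ for some $c'>0$, and $|z-2|^{1/2}\le3\sinh\frac{3a}2$.

Now $\cosh2a\,(1-\cos b)\le\frac14\sinh^2a$ and $\cosh2a-\cosh a\ge\sinh^2a$. So
$$\cosh2a\cos b-\kappa\cosh a\ge d\cosh a+\tfrac34\sinh^2a\ge\tfrac38d\cosh^2a.$$
Thus $\operatorname{Re}(\lambda_1-\lambda_2)$ is at least a positive constant times $Nd\sinh2a$. ∎

### 3.2 Global parametrix and normalization

Using principal branches, put
$$\chi_1=-\frac{(1-w_1)^{-\alpha}}{(w_1^2-1)^{1/2}},\qquad\chi_2=\frac{i(1-w_2)^{-\alpha}}{(1-w_2^2)^{1/2}},\qquad\chi_3=\frac{(w_3-1)^{-\alpha}}{(w_3^2-1)^{1/2}}.$$
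Let $G$ be the matrix with columns $G_j=\chi_j(w_j^2,w_j,1)^T$. It is analytic off the two cuts. On the cuts it has the jumps (7), as one checks using $\operatorname{Im}w_{1,+}>0$ and $\operatorname{Im}w_{3,+}>0$.

Its determinant is a nonzero constant times $(z+2)^{-\alpha}$. By Lagrange interpolation, row $j$ of $G^{-1}$ is
$$\frac{(1,\ w_j,\ w_j^2-3)}{3(w_j^2-1)\chi_j}.\tag{12}$$

Near infinity we have, on every sheet, $\xi=vw(1-3w^{-2}+2w^{-3})^{1/3}$. Thus
$$\xi/v=w-w^{-1}+O(w^{-2}),\qquad \xi^2/v^2=w^2-2+\tfrac43w^{-1}-w^{-2}+O(w^{-3}).$$
It follows that
$$\frac{\chi_je^{\lambda_j}}{m_je^{\theta(\xi_j)}}={\rm const}\cdot e^{\gamma(w_j)},\qquad \gamma(w)=\frac{\gamma_1}w+\frac{\gamma_2}{w^2}+\cdots,$$
where the constant and $\gamma$ do not depend on $j$, and
$$\gamma_1=-2v^2+\rho v+\alpha,\qquad\gamma_2\big|_{\rho=0}=\tfrac32v^2-\tfrac12(\alpha+1).\tag{13}$$

By (8), column $j$ of $Xe^{-\Lambda}$ is therefore $\chi_j\big(C_\infty(w_j^2,w_j,1)^T+O(w_j^{-1})\big)$. Here $C_\infty$ is an invertible upper triangular matrix independent of $j$ and $z$. Set
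$$T=C_\infty^{-1}Xe^{-\Lambda}.$$
By (12), $TG^{-1}\to I$ as $z\to\infty$. On the real cuts $T$ has the jumps (7). On the slanted rays, oriented from left to right, its jumps are $I+e^{\lambda_2-\lambda_1}E_{21}$ on the right and $I+e^{\pm\pi i\alpha}e^{\lambda_2-\lambda_3}E_{23}$ on the left.

### 3.3 Local parametrices

We use Bessel parametrices as in [18], written so that the dependence on $d$ is explicit. For a small fixed $\delta>0$, let
$$U_+=\{|z-2|<\delta d\},\qquad U_-=\{|z+2|<\delta\}.$$
The two discs are treated together, with the following notation.

| disc | $y$ | $\nu$ | $(k,l)$ | $\eta$ |
|---|---|---|---|---|
| $U_+$ | $2-z$ | $0$ | $(1,3)$ | $-1$ |
| $U_-$ | $z+2$ | $\alpha$ | $(3,1)$ | $1$ |

At $y=0$ we have $w_k=w_2=\eta$. Nearby, $w_k$ and $w_2$ are the values at $y^{1/2}$ and $-y^{1/2}$ of one analytic function, and $w_k^2-1\sim2(y/3)^{1/2}$. Hence
$$G_k=\eta\,y^{-\nu/2-1/4}(A+y^{1/2}B),\qquad G_2=i\,y^{-\nu/2-1/4}(A-y^{1/2}B),$$
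where the vectors $A,B$ are analytic for $|y|<4$ and independent of $N$ and $\kappa$. The matrix $\mathsf E=(A,B,G_l)$ is analytic there, and it is invertible by the formula for $\det G$. Put
$$H=\mathsf E\operatorname{diag}(1,y^{1/2},1),\qquad f=\tfrac12(\lambda_k-\lambda_2),\qquad\lambda_0=\tfrac12(\lambda_k+\lambda_2).$$
The function $\lambda_0$ is analytic in the disc. By (11), $f=y^{1/2}\varphi$ with $\varphi$ analytic in the disc, and
$$\varphi|_{y=0}=\frac{N(1+\eta\kappa)}{\sqrt3},\qquad\varphi=\varphi|_{y=0}\,(1+O(\delta)).\tag{14}$$
In particular, $|f|\asymp\varepsilon^{-1}$ on $\partial U_+$ and $|f|\asymp N$ on $\partial U_-$.

Define $Q$ by its columns:
$$\begin{aligned}Q_k&=\eta\,e^{\lambda_0}y^{-\nu/2}\sqrt{2\pi\varphi}\,\big(AI_\nu(f)+y^{1/2}BI_\nu'(f)\big),\\ Q_2&=i\,e^{\lambda_0}y^{-\nu/2}\sqrt{2\varphi/\pi}\,\big(AK_\nu(f)+y^{1/2}BK_\nu'(f)\big),\\ Q_l&=e^{\lambda_l}G_l.\end{aligned}$$
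The local parametrix is $\mathsf P=QLe^{-\Lambda}$.

**Lemma 5.** The matrix $T\mathsf P^{-1}$ is analytic in $U_\pm$. On the boundary circles,
$$\mathsf PG^{-1}=I+\Delta+H\,O(f^{-2})H^{-1},\qquad\Delta=-\frac1fH(\beta_1E_{12}+\beta_2E_{21})H^{-1},\tag{15}$$
where $\beta_1=(4\nu^2-1)/8$ and $\beta_2=(4\nu^2+3)/8$. The only singularity of $\Delta$ in the disc is a pole at the centre. Its residue in $z$ is
$$-\frac{\eta\beta_1}{N(1+\eta\kappa)}\Pi(\eta),\qquad\text{where }\ \Pi(w)=(w^2,w,1)^T(1,w,w^2-3).\tag{16}$$

*Proof.* The columns $Q_k,Q_l$ are analytic. The identity
$$K_\nu(e^{\pm\pi i}f)=e^{\mp\pi i\nu}K_\nu(f)\mp\pi iI_\nu(f)\tag{17}$$
and its image under $f\,d/df$ show that $Q_2$ has the jump (6). Hence $T\mathsf P^{-1}=C_\infty^{-1}\widehat XQ^{-1}$ has at most an isolated singularity at $y=0$.

The column $Q_2$ obeys the bounds (10), and the Bessel Wronskian gives $|\det Q|\asymp|y|^{-\nu}$ as $y\to0$. By Cramer's rule, each term of $\widehat XQ^{-1}$ contains exactly one factor from a second column in its numerator. So $\widehat XQ^{-1}=O(|y|^{\min(\nu,0)}\ln^2|y|)$. Since $\nu>-1$, the singularity is removable.

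Where $L=I$, (14) gives $|\arg f|\le3\pi/8+O(\delta)<\pi/2$. Where $L\ne I$ and $\pm\operatorname{Im}y>0$, (17) shows that multiplication by $L$ replaces $I_\nu(f)$ by $\pm(\pi i)^{-1}K_\nu(e^{\mp\pi i}f)$, which has the same asymptotic series. Thus, uniformly on the circle,
$$\begin{aligned}\mathsf P_k&=\eta\,y^{-\nu/2-1/4}\big[(1-\beta_1/f+O(f^{-2}))A+(1-\beta_2/f+O(f^{-2}))y^{1/2}B\big],\\ \mathsf P_2&=i\,y^{-\nu/2-1/4}\big[(1+\beta_1/f+O(f^{-2}))A-(1+\beta_2/f+O(f^{-2}))y^{1/2}B\big].\end{aligned}$$
Together with $\mathsf P_l=G_l$, this proves (15).

Finally, $\Delta=-\varphi^{-1}\mathsf E(\beta_1y^{-1}E_{12}+\beta_2E_{21})\mathsf E^{-1}$. By (12),
$$\mathsf E(y^{-1/2}E_{12}+y^{1/2}E_{21})\mathsf E^{-1}=G(E_{kk}-E_{22})G^{-1}=\frac{\Pi(w_k)}{3(w_k^2-1)}-\frac{\Pi(w_2)}{3(w_2^2-1)}.$$
Multiplying by $y^{1/2}$ and letting $y\to0$ gives $\mathsf EE_{12}\mathsf E^{-1}|_{y=0}=\Pi(\eta)/\sqrt3$. Now (14) and $dy/dz=\eta$ give (16). ∎

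### 3.4 The error

Let $R=T\mathsf P^{-1}$ in the discs and $R=TG^{-1}$ outside. Then $R\to I$ at infinity. Its jump $J$ is supported on the two circles, oriented clockwise, and on the four rays outside the discs.

**Lemma 6.** As $z\to i\infty$ we have $R=I+R_1/z+O(z^{-2})$, where
$$R_1=-\frac{\Pi(-1)}{8N(1-\kappa)}-\frac{(4\alpha^2-1)\Pi(1)}{8N(1+\kappa)}+O(\varepsilon^2d^{1/2}).$$

*Proof.* The jump $J$ need not be close to $I$ when $d$ is small, so we conjugate it. Let $S=\mathsf E|_{z=2}\operatorname{diag}(1,d^{1/2},1)$ and $W=S^{-1}(J-I)S$. Then $\|S\|\|S^{-1}\|=O(d^{-1/2})$. For $y=2-z$ with $\delta d\le|y|\le1$,
$$S^{-1}H=\operatorname{diag}(1,d^{-1/2},1)(I+O(y))\operatorname{diag}(1,y^{1/2},1),$$
and therefore
$$S^{-1}H=O\big((|y|/d)^{1/2}\big),\qquad H^{-1}S=O(1).\tag{18}$$
We estimate $W$ on each part of the contour.

- The circle $\partial U_+$ has length $O(d)$. There (15) and (18) give $W=O(\varepsilon)$ and $W-S^{-1}\Delta S=O(\varepsilon^2)$.
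- On $\partial U_-$ we have $W=O(d^{-1/2}N^{-1})=O(\varepsilon d)$ and $W-S^{-1}\Delta S=O(d^{-1/2}N^{-2})=O(\varepsilon^2d)$.
- On the right rays, $J-I=e^{\lambda_2-\lambda_1}GE_{21}G^{-1}$. For $|y|\le1$, the matrix $H^{-1}GE_{21}G^{-1}H$ is constant. For $|y|\ge1$, (12) gives $GE_{21}G^{-1}=O(|y|^{2/3})$. So (18) and Lemma 4 give $W=O(te^{-c\sqrt t/\varepsilon})$, where $t=|y|/d\ge\delta$.
- On the left rays, $W=O\big(d^{-1/2}|z+2|e^{-cN|z+2|^{1/2}}\big)$.

Setting $\Delta=0$ on the rays, we obtain
$$\|W\|_\infty=O(\varepsilon),\qquad\|W\|_2^2=O(\varepsilon^2d),\qquad\|W-S^{-1}\Delta S\|_1=O(\varepsilon^2d).$$
The contour consists of two circles and four half-lines, so it is Ahlfors regular uniformly in $d$. Its Cauchy operators are therefore uniformly bounded on $L^2$. The standard small norm theorem applies to $\widetilde R=S^{-1}RS$ and gives
$$\widetilde R(z)=I+\frac1{2\pi i}\int\frac{\widetilde R_-(t)W(t)}{t-z}dt,\qquad\|\widetilde R_--I\|_2=O(\|W\|_2).$$
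By the Cauchy–Schwarz inequality,
$$S^{-1}R_1S=-\frac1{2\pi i}\int S^{-1}\Delta S\,dt+O(\varepsilon^2d).$$
Undoing the conjugation costs a factor $O(d^{-1/2})$ in the error. The main term is the sum of the two residues (16). ∎

### 3.5 The logarithmic derivatives

**Proposition 7.** Under the assumptions of this section,
$$\partial_\kappa(\ln D_\alpha-\Phi_\alpha)=O\big(N^{-1}(1-\kappa)^{-5/2}\big)\qquad\text{at fixed }N,\tag{19}$$
$$s\partial_s(\ln D_\alpha-\Phi_\alpha)=O(N^{-1})\qquad\text{at }\kappa=0.\tag{20}$$

*Proof.* Take $w=w_3$, $\xi=\xi_3$ and $z\to i\infty$. Comparing (8) with $T=RG$ gives
$$\Big(I+\frac Zx+O(x^{-2})\Big)(\xi^2,\xi,1)^T=e^{\gamma(w)}C'\Big(I+\frac{R_1}z+O(z^{-2})\Big)(w^2,w,1)^T,$$
with $C'$ constant and upper triangular. The leading terms force the last two rows of $C'$ to be $(0,v,-v\gamma_1)$ and $(0,0,1)$. The next terms give
$$\begin{aligned}Z_{31}/v&=\gamma_1+(R_1)_{31},\\ Z_{32}/v^2&=(R_1)_{32}+\gamma_2+\tfrac12\gamma_1^2+\gamma_1(R_1)_{31},\\ Z_{21}/v^2&=1+(R_1)_{21}+\gamma_2-\tfrac12\gamma_1^2-\gamma_1(R_1)_{31}.\end{aligned}$$

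Since $\partial_\kappa=3v\,\partial_\rho$, equations (9) and (13) yield
$$\partial_\kappa\ln D_\alpha=\frac{N^2}3(1-\kappa)^2(2+\kappa)-\alpha N(1-\kappa)-N(R_1)_{31}.$$
By Lemma 6,
$$-N(R_1)_{31}=\frac1{8(1-\kappa)}+\frac{4\alpha^2-1}{8(1+\kappa)}+O(N^{-1}d^{-5/2}).$$
This proves (19).

At $\kappa=0$, Lemma 6 gives $(R_1)_{21}+(R_1)_{32}=(1-2\alpha^2)/(2N)+O(N^{-2})$. So (9) and (13) yield
$$s\partial_s\ln D_\alpha=-3v^4+\alpha v^2-\frac{1-2\alpha^2}6+\frac{1-3\alpha^2}9+O(N^{-1})=-3v^4+\alpha v^2-\frac1{18}+O(N^{-1}).$$
This proves (20). ∎

## 4. The Airy end of the transition

**Lemma 8.** Fix $M>0$ and let $\kappa=\kappa_M:=1-M(2N)^{-2/3}$. Then $D_\alpha\to F_2(-M)$ as $N\to\infty$.

*Proof.* Put $n=2\rho^2/9$ and $h=(3n)^{-1/3}$, so that $nh=1/(3h^2)$. In (3) substitute
$$t=-\frac{3\tau}{2\rho},\quad u=-\frac{3\sigma}{2\rho},\quad x=\frac{4\rho^3}{27}\mu,\quad y=\frac{4\rho^3}{27}\mu',\quad\mu=1-\frac a{nh},\quad\mu'=1-\frac b{nh}.$$
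The interval $(0,s)$ becomes $(a_n,nh)$, where $a_n=nh(1-\kappa^{-3})\to-M$. In particular, $0<\mu,\mu'\le c:=1+h$ for large $N$. After a conjugation, the kernel in the variables $a,b$ is
$$L_n(a,b)=\frac1{(2\pi i)^2h}\iint e^{n(g_\mu(\tau)-g_{\mu'}(\sigma))}\Big(\frac\tau\sigma\Big)^\alpha\frac{d\tau\,d\sigma}{\tau-\sigma},$$
where
$$g_\mu(\tau)=\tau^{-2}-3\tau^{-1}+2+\mu(1-\tau)=\frac{(1-\tau)^3}{\tau^2}+(1-\mu)(\tau-1).$$

Take the $\tau$-contour to be $1/\tau=c+ip$, $p\in\mathbb R$. Take the $\sigma$-contour to be the segment $[c-4i,c+4i]$ together with the half-lines $c\pm4i-\ell$, $\ell\ge0$. For small $h$ and $0<\mu\le c$, direct computation gives
$$\operatorname{Re}g_\mu\Big(\frac1{c+ip}\Big)-g_\mu\Big(\frac1c\Big)=-p^2+\frac{\mu p^2}{c(c^2+p^2)}\le-hp^2,$$
$$\operatorname{Re}g_\mu(c+ip)-g_\mu(c)=\frac{p^2}{c^2(c^2+p^2)}\Big(3h+\frac{2p^2}{c^2+p^2}\Big)\ge\frac{hp^2}{10}\qquad(|p|\le4),$$
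$$\operatorname{Re}g_\mu(c\pm4i-\ell)\ge1+\mu\ell.$$
Also $ng_\mu(1/c)=-a/c+O(1)$ and $ng_{\mu'}(c)=b+O(1)$. We have $|\tau-\sigma|\ge h$ on the segment, and $|\tau-\sigma|\ge\frac34|\sigma|$ on the half-lines.

It follows that $\int|e^{ng_\mu}\tau^\alpha\,d\tau|=O(h)$, and that the segment contributes $O(e^{-b})$ to $L_n$. Fix $\beta\in(-1,\min(\alpha,0))$. The half-lines contribute at most a constant times
$$e^{-n}\int_0^\infty e^{-n\mu'\ell}(1+\ell)^{-\alpha-1}d\ell\le e^{-n}\int_0^\infty e^{-n\mu'\ell}\ell^{-\beta-1}d\ell=O(e^{-n}\mu'^{\,\beta}).$$
Thus, with $C$ depending on $M$,
$$|L_n(a,b)|\le C\big(e^{-b}+e^{-n}\mu'^{\,\beta}\big).\tag{21}$$
The second term has $L^1(db)$ norm $O(nhe^{-n})$, which tends to $0$.

For fixed $a,b$, put $\tau=1-h\omega$ and $\sigma=1-h\omega'$. The Gaussian bounds above justify dominated convergence, so
$$L_n(a,b)\to\frac1{(2\pi i)^2}\int_{1+i\mathbb R}d\omega\int_{-1+i\mathbb R}d\omega'\,\frac{e^{\omega^3/3-a\omega-\omega'^3/3+b\omega'}}{\omega-\omega'}=K_{\rm Ai}(a,b).$$
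The majorants (21) converge in $L^1$. Hence each term of the Fredholm series converges. By Hadamard's inequality the $k$th term is bounded by $C^kk^{k/2}/k!$, so the sum converges too. ∎

## 5. Proof of Theorem 1

At $\kappa=\kappa_M$ we have $\varepsilon=2M^{-3/2}$. Fix $M_0$ so large that Section 3 applies on $[\kappa_0,\kappa_{M_0}]$ wherever $D_\alpha\ne0$.

By Lemma 8, $D_\alpha>0$ at $\kappa_{M_0}$ for all large $N$. For fixed $N$, (19) bounds $\partial_\kappa\ln D_\alpha$ wherever $D_\alpha\neq0$ on this interval. So $D_\alpha$ cannot reach zero as $\kappa$ decreases, and it is positive on the whole interval.

Let $\mathcal E(N,\kappa)=\ln D_\alpha-\Phi_\alpha$. Integrating (19) gives
$$\mathcal E(N,\kappa)=\mathcal E(N,0)+O(\varepsilon).\tag{22}$$
For fixed $M\ge M_0$, as $N\to\infty$,
$$\Phi_\alpha(N,\kappa_M)\to-\frac{M^3}{12}-\frac18\ln M+c_{\rm Ai}.$$
Taking $\kappa=\kappa_M$ in (22) and using Lemma 8, we get
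$$\limsup_{N\to\infty}|\mathcal E(N,0)|\le\Big|\ln F_2(-M)+\frac{M^3}{12}+\frac18\ln M-c_{\rm Ai}\Big|+O(M^{-3/2}).$$
Letting $M\to\infty$ and using (1) shows that $\mathcal E(N,0)\to0$.

Integrating (20) to infinity now gives $\mathcal E(N,0)=O(N^{-1})$. With (22), this proves the uniform statement. The expansion for bounded $\rho$ follows by substituting $N=3\cdot2^{-4/3}s^{2/3}$ and $\kappa=\rho/(3v)$. ∎

The proof that $\mathcal E(N,0)\to0$ did not use (20). So the Airy matching and the identity (20) separately give the coefficient $-1/18$ of $\ln s$.

## 6. Proof of Theorem 2

The kernels $\mathcal K_{\mp1/2}$ are the even and odd parts of the Pearcey kernel; see [19, Proposition 1.2]. The constant depends on the normalization, so we derive the exact relation:
$$D^{\rm Pe}(s,\rho)=\prod_{\alpha=\pm1/2}D_\alpha\big(2^{-3/2}s^2,\ \rho/\sqrt2\big).\tag{23}$$

The function $p$ is even and $q$ is odd. They satisfy
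$$p'''=xp+\rho p',\qquad q'''=-yq+\rho q',\qquad 2\partial_\rho p=p'',\qquad 2\partial_\rho q=-q''.$$
These equations give
$$2\partial_\rho K^{\rm Pe}(x,y)=p'(x)q(y)-p(x)q'(y).\tag{24}$$
A Gaussian integral gives $q'(0)=\pi^{-1/2}e^{-\rho^2/4}$. With the Hermite polynomials defined by $e^{\rho t-t^2/2}=\sum_k{\rm He}_k(\rho)t^k/k!$, it follows that
$$q^{(2k+1)}(0)=(-2\partial_\rho)^kq'(0)=\pi^{-1/2}2^{k/2}{\rm He}_k(\rho/\sqrt2)\,e^{-\rho^2/4}.\tag{25}$$

In (3) put $t=-1/\omega$ and $u=-\sigma$, with $\operatorname{Re}\omega=2$ and $|\sigma|\ge1$. Write $(\omega-1/\sigma)^{-1}=\int_0^\infty e^{-\ell(\omega-1/\sigma)}d\ell$. This gives
$$\mathcal K_\alpha(x,y;\rho)=\int_\rho^\infty A_\alpha(x;\ell)B_\alpha(y;\ell)\,d\ell,$$
where
$$A_\alpha(x;\ell)=\frac1{2\pi i}\int_{2+i\mathbb R}\omega^{-\alpha-1}e^{\omega^2/2-\ell\omega-x/\omega}d\omega,$$
$$B_\alpha(y;\ell)=\frac1{2\pi i}\int_{-\Sigma}\sigma^{-\alpha-1}e^{y\sigma+\ell/\sigma-1/(2\sigma^2)}d\sigma=\sum_{k\ge0}\frac{{\rm He}_k(\ell)\,y^{\alpha+k}}{k!\,\Gamma(\alpha+k+1)}.$$
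Note that $A_{1/2}=-\partial_xA_{-1/2}$ and $B_{-1/2}=\partial_yB_{1/2}$.

For $x,y>0$ write $\hat x=2^{-3/2}x^2$, $\hat y=2^{-3/2}y^2$ and $\hat\rho=\rho/\sqrt2$. Insert
$$\omega^{-1/2}e^{-\hat x/\omega}=\int_0^\infty(\pi m)^{-1/2}\cos(2\sqrt{\hat xm})\,e^{-\omega m}dm$$
into $A_{-1/2}$, integrate over $\omega$, and set $m=k^2/\sqrt2$. Also compare the series for $B_{1/2}$ with (25). The results are
$$A_{-1/2}(\hat x;\hat\rho)=2^{1/4}e^{-\rho^2/4}p(x),\qquad B_{1/2}(\hat y;\hat\rho)=2^{1/4}e^{\rho^2/4}q(y).$$

The second formula shows that $q(y)$ and its derivatives are $O(e^{-\rho^2/4+C\rho})$ as $\rho\to+\infty$. We may therefore integrate (24) from $\rho$ to $\infty$. Writing $p,q$ for the functions with parameter $\ell$, we obtain
$$K^{\rm Pe}(x,y)+K^{\rm Pe}(x,-y)=\int_\rho^\infty p(x)q'(y)\,d\ell=\frac y{\sqrt2}\,\mathcal K_{-1/2}(\hat x,\hat y;\hat\rho),$$
$$K^{\rm Pe}(x,y)-K^{\rm Pe}(x,-y)=-\int_\rho^\infty p'(x)q(y)\,d\ell=\frac x{\sqrt2}\,\mathcal K_{1/2}(\hat x,\hat y;\hat\rho).$$

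The operator $K^{\rm Pe}$ commutes with reflection. So $D^{\rm Pe}$ is the product of the determinants of these two kernels on $(0,s)$. Since $d\hat y=(y/\sqrt2)\,dy$, and the factor $x/y$ is a conjugation, (23) follows.

Adding $\Phi_{1/2}$ and $\Phi_{-1/2}$ gives the uniform formula. For bounded $\rho$, its constant term is
$$-\tfrac16\ln(3\cdot2^{-4/3})+2c_{\rm Ai}=2\zeta'(-1)+\tfrac{11}{36}\ln2-\tfrac16\ln3.\qquad∎$$

## 7. Proof of Theorem 3

Let $U_j:L^2(0,\infty)\to L^2(\mathbb R)$, $j=1,2$, have the kernels
$$U_j(z,t)=r_j^{1/3}\operatorname{Ai}\Big(r_j^{2/3}\big((-1)^jz+2s_j/r_j\big)+t\Big).$$
They are isometries, because the Airy transform is unitary. Put $\tau_1=\tau$ and $\tau_2=-\tau$. Define $\mathcal G$ on $L^2(0,\infty)^2$ by $\mathcal G_{jj}=I$ and
$$\mathcal G_{jk}(t,t')=\int_{\mathbb R}U_j(z,t)e^{(\tau_k-\tau_j)z}U_k(z,t')\,dz\qquad(j\ne k).$$

**Lemma 9.** The operator $\mathcal G-I$ is trace class and $\det\mathcal G=F_2(\sigma)$. As an identity of kernels,
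$$K^{\rm tac}=\sum_{j,k}e^{\tau_jz}U_j(\mathcal G^{-1})_{jk}U_k^*e^{-\tau_kz}.\tag{26}$$

*Proof.* This is a rewriting of Delvaux's theorem [12, Proposition 2.3 and Theorem 2.4], which identifies the RH kernel with the kernel of Ferrari and Vető [14].

Both sides of (26) transform in the same way under dilations and translations of $z$. For the left side this follows from uniqueness in the RH problem, since a constant left factor does not affect the kernel. A dilation sends $(r_j,s_j,\tau)$ to $(a^{3/2}r_j,a^{1/2}s_j,a\tau)$. A translation sends $s_j$ to $s_j+(-1)^jr_jb/2$. Both preserve $\sigma$. We may therefore assume $r_2=1$ and $s_1=r_1^3s_2$, which is the case stated in [12].

The time parameter of [12] is $\tau'=2\tau/(r_1^2+r_2^2)$. The RH problem there has $r_1^2\tau'$ and $-r_2^2\tau'$ in place of $\tau$ and $-\tau$. This only conjugates the kernel by an exponential. Put $C=(r_1^{-2}+r_2^{-2})^{1/3}$ and
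$$V_j^\pm(z,x)=C^{1/2}r_j^{2/3}e^{\pm(r_j^4\tau'^3/3-r_j^2\tau'y_j)}\operatorname{Ai}(r_j^{2/3}y_j),\qquad y_j=(-1)^jz+Cx+\frac{2s_j}{r_j}.$$
Let $\mathsf A$ have kernel $\operatorname{Ai}(x+x'+\sigma)$ on $L^2(0,\infty)$. Delvaux's formula for the kernel reads
$$V_1^+(V_1^-)^*+(V_2^+-V_1^+\mathsf A)(I-\mathsf A^2)^{-1}(V_2^--V_1^-\mathsf A)^*.$$
This equals
$$\begin{pmatrix}V_1^+&V_2^+\end{pmatrix}\begin{pmatrix}I&\mathsf A\\ \mathsf A&I\end{pmatrix}^{-1}\begin{pmatrix}V_1^-&V_2^-\end{pmatrix}^*.$$

For $j\ne k$, the integral $\int V_j^-(z,x)V_k^+(z,x')\,dz$ is a convolution evaluated at $y_1+y_2$. Since $\int e^{py}\operatorname{Ai}(y)\,dy=e^{p^3/3}$ for $\operatorname{Re}p>0$, the two-sided Laplace transform of this convolution is
$$C\exp\big(C^3p^3/3+p(r_1^2+r_2^2)\tau'^2\big)$$
for large $\operatorname{Re}p$. Hence the integral equals $\operatorname{Ai}(x+x'+\sigma)$.

Now rescale $t=r_j^{2/3}Cx$ in component $j$, and move the $z$-independent exponential factors of $V_j^\pm$ into the middle matrix. This conjugates $\left(\begin{smallmatrix}I&\mathsf A\\ \mathsf A&I\end{smallmatrix}\right)$ into $\mathcal G$ and gives (26).

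The kernels of $\mathsf A$ and of the resolvent are smooth and decay, with all derivatives, faster than any exponential. So this conjugation preserves the trace class property, the inverse and the Fredholm series. In particular, $\det\mathcal G=\det(I-\mathsf A^2)=F_2(\sigma)$. ∎

Let $\mathbf 1_R$ and $\mathbf 1_L$ be the indicators of $(s,\infty)$ and $(-\infty,-s)$. The operators $\mathbf 1_{(-s,s)}U_j$ are Hilbert–Schmidt. Lemma 9 and the identity $\det(I-AB)=\det(I-BA)$ therefore give
$$D^{\rm tac}(s)=\frac{\det\mathcal H}{F_2(\sigma)},\qquad\mathcal H_{jk}=U_j^*e^{(\tau_k-\tau_j)z}(\mathbf 1_R+\mathbf 1_L)U_k.\tag{27}$$
A representation as a ratio of determinants also appears in [3].

The main parts of the diagonal blocks are $P_1=U_1^*\mathbf 1_RU_1$ and $P_2=U_2^*\mathbf 1_LU_2$. The operator $I-P_j$ has kernel $K_{\rm Ai}(x_j+t,x_j+t')$, so $\det P_j=F_2(x_j)$.

Bothner [4] proved that the largest eigenvalue $\lambda_{\max}$ of the Airy operator on $(-M,\infty)$ satisfies
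$$1-\lambda_{\max}\sim2^{9/4}\sqrt\pi\,M^{3/4}e^{-\frac{2\sqrt2}3M^{3/2}}\qquad(M\to\infty).$$
Hence
$$\|P_j^{-1/2}\|=\exp\Big(\big(\tfrac{\sqrt2}3+o(1)\big)r_js^{3/2}\Big).$$

Define the Hilbert–Schmidt norms
$$\delta_1=\|e^{2|\tau z|}\mathbf 1_LU_1P_1^{-1/2}\|_{\rm HS},\qquad\delta_2=\|e^{2|\tau z|}\mathbf 1_RU_2P_2^{-1/2}\|_{\rm HS}.$$
Since $\operatorname{Ai}(y)\le e^{-\frac23y^{3/2}}$ for $y\ge0$,
$$\delta_j\le\exp\Big(-\big(\tfrac{2-\sqrt2}3+o(1)\big)r_js^{3/2}\Big).$$

The operators $\mathbf 1_RU_1P_1^{-1/2}$ and $\mathbf 1_LU_2P_2^{-1/2}$ are isometries. Put $\widetilde{\mathcal H}_{jk}=P_j^{-1/2}\mathcal H_{jk}P_k^{-1/2}$. Then $\widetilde{\mathcal H}_{jj}-I$ has trace norm at most $\delta_j^2$. Moreover,
$$\widetilde{\mathcal H}_{12}=(\mathbf 1_RU_1P_1^{-1/2})^*(e^{-2\tau z}\mathbf 1_RU_2P_2^{-1/2})+(e^{-2\tau z}\mathbf 1_LU_1P_1^{-1/2})^*(\mathbf 1_LU_2P_2^{-1/2}).$$
Each term contains one isometry and one small factor. So $\|\widetilde{\mathcal H}_{12}\|_{\rm HS}\le\delta_1+\delta_2$, and the same bound holds for $\widetilde{\mathcal H}_{21}$.

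Taking the Schur complement gives $\det\widetilde{\mathcal H}=1+O(\delta_1^2+\delta_2^2)$. Therefore
$$\det\mathcal H=F_2(x_1)F_2(x_2)\big(1+O(\delta_1^2+\delta_2^2)\big).$$
With (27), this proves the first assertion of Theorem 3. Applying (1) to $F_2(x_1)$ and $F_2(x_2)$ gives $C^{\rm tac}$. ∎
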